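\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ccs}{c_{\rm CS}}
\newcommand{\bccs}{\mathbf{c}_{\rm CS}}
\newcommand{\bchy}{\mathbf{c}_{\rm HY}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{A note on the Chan--Tam theorem on center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Tam showed that an asymptotically Schwarzschild manifold has a
center of mass exactly when the first moment of its scalar curvature
converges, and that this can fail when the scalar curvature is
nonnegative. We give shorter and more elementary proofs, and an example in
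closed form.
\end{abstract}
\maketitle

\S{\bf 1.} A smooth metric $g$ on $\R^3$ is called asymptotically
Schwarzschild (AS) of mass $m$ if, near infinity,
\[
g=U^4\delta+p,\qquad U=1+\frac m{2|x|},\qquad p=O_4(|x|^{-2}).
\]
Here $f=O_k(|x|^s)$ stands for the bounds $|\p^jf|\le C|x|^{s-j}$,
$0\le j\le k$. In this section $m>0$. We put $h=g-\delta$, sum over repeated
indices, and give Euclidean normals and measures the subscript $0$. The
Euclidean ball of radius $r$ about $\xi$ is $B_\xi(r)$, and $B(r)=B_0(r)$.

Huisken--Yau \cite{HY} and Ye \cite{Ye} foliated the end by spheres of
constant mean curvature. By \cite[\S1]{Ye}, for large $r$ the leaf with mean
curvature $H=\frac2r-\frac{4m}{r^2}$ is
\begin{equation}\label{leaf}
\Sigma_r=\{\xi+r(1+\varphi(z))z:\ z\in\mathbb S^2\},\qquad
|\xi|\le C,\quad \|\varphi\|_{C^1}\le Cr^{-2},
\end{equation}
where $\xi$ and $\varphi$ depend on $r$ and $C$ does not. Let $\bchy(r)$ be
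the average of $x$ over $\Sigma_r$ with respect to $d\sigma_0$. Following
Corvino--Schoen \cite{CS}, let $\bccs(r)$ have the components
\[
\ccs^\al(r)=\frac1{16\pi m}\int_{\p B(r)}
\Big[x^\al(g_{ij,i}-g_{ii,j})\nu_g^j
-\big(h_{i\al}\nu_g^i-h_{ii}\nu_g^\al\big)\Big]d\sigma_g .
\]
The centers of mass $\bchy$ and $\bccs$ are the limits as $r\to\infty$, when
these exist.

The main result of Chan and Tam \cite{CT} is a criterion for the existence
of these limits (Theorem \ref{t-criterion}), with its application to metrics
of prescribed nonnegative scalar curvature that have no center of mass
(Theorem \ref{t-prescribed} and Corollary \ref{c-none}). We prove all of
this, together with the comparison of the two centers on which it depends,
and we keep the numbering of \cite{CT}. Apart from \eqref{leaf}, which is
needed only for $\bchy$, we quote just two elementary facts on Poisson's
equation. They are stated in \S2.

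This section rests on one standard identity. For a function $f$ and a
symmetric tensor $k$, set
\[
Lk=k_{ij,ij}-k_{ii,jj},\qquad
W_j(f,k)=f(k_{ij,i}-k_{ii,j})-f_{,i}k_{ij}+f_{,j}k_{ii}.
\]
Thus $L$ is the linearization of scalar curvature at $\delta$. The product
rule gives
\begin{equation}\label{green}
\operatorname{div}W(f,k)=fLk-(f_{,ij}-\delta_{ij}\Delta f)k_{ij}.
\end{equation}
We have $h=2m|x|^{-1}\delta+O_2(|x|^{-2})$ and $L(\psi\delta)=-2\Delta\psi$.
These formulas and \eqref{green} with $f=1$ give
\begin{equation}\label{mass}
Lh=O(|x|^{-4}),\qquad \int_{B(r)}Lh\,dv_0=16\pi m+O(r^{-1}).
\end{equation}
The choice $f=x^\al$ gives
\begin{equation}\label{moment}
\begin{split}
\int_{B(r)}x^\al Lh\,dv_0&=\int_{\p B(r)}W(x^\al,h)\cdot\nu_0\,d\sigma_0\\
&=16\pi m\,\ccs^\al(r)+O(r^{-1}).
\end{split}
\end{equation}
For the second equality, note that the integrand defining $\ccs^\al(r)$ is
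$W_j(x^\al,h)\nu_g^j$, that $W(x^\al,h)=O(r^{-1})$, and that
\[
\nu_g^j\,d\sigma_g=\sqrt{\det g}\;g^{jk}\nu_0^k\,d\sigma_0
=\big(U^2\nu_0^j+O(r^{-2})\big)d\sigma_0 .
\]
The factor $U^2=1+O(r^{-1})$ is constant on $\p B(r)$. It can be dropped
because the Euclidean flux is bounded: $(U^4-1)\delta$ contributes an odd
integrand, and $p$ one of size $O(r^{-2})$.

The agreement of the two centers is due to Huang \cite{Huang}; see also
\cite{CW,Nerz}. The proof sketched in \cite{CT} expands the mean curvature of
off-center spheres, and then quotes Ye's reduced equation and a lemma of
Huang. Eichmair--Metzger \cite[Appendix F]{EM} obtained such a lemma by
integrating by parts on the sphere. The argument closest to ours is that of
Eichmair--Koerber \cite{EK}, who combine the first variation under
translations (used earlier in \cite{HY,QT}) with an integration by parts,
within a Lyapunov--Schmidt reduction. We translate the leaf itself, and then
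only need \eqref{green} again, with $f=r^2-|x-\xi|^2$. This weight is, up to
a factor, the Miao--Tam potential of a Euclidean ball \cite{MT}. A related
link between $L$ and the area and volume of balls appears in \cite{BE}.

\begin{prop}\label{p-same}
$\bchy(r)-\bccs(r)=O(r^{-1})$.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_r$, $D=B_\xi(r)$ and $S=\p D$. The leaf is critical for
area minus $H$ times enclosed volume. Translating it in the $x^\al$
direction gives
\[
\int_\Sigma\tr^g_\Sigma(\p_\al h)\,d\sigma_g
=2H\int_\Sigma\sqrt{\det g}\;\nu_0^\al\,d\sigma_0 ,
\]
where $\tr_\Sigma^g$ is the $g$-trace over the tangent plane. For fixed $k$,
the density $\tr^g_\Sigma k\,d\sigma_g$ depends only on the conformal class
of $g$, and $U^{-4}g=\delta+O(r^{-2})$. So the trace and measure on the left
may be taken Euclidean, at a cost of $O(r^{-2})$.

On $\Sigma$, the matrix $h$ is within $O(r^{-2})$ of the constant matrix
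$\frac{2m}r\delta$. Hence $h_{ii}=\text{const}+O(r^{-2})$ and, by Taylor's
formula, $2\sqrt{\det g}=\text{const}+h_{ii}+O(r^{-3})$. Constants integrate
to zero against $\nu_0^\al$, and $H=\frac2r+O(r^{-2})$. Therefore
\[
\int_\Sigma J(x,\nu_0)\,d\sigma_0=O(r^{-2}),\qquad
J(x,\nu)=h_{ii,\al}-h_{ij,\al}\nu^i\nu^j-\frac2rh_{ii}\nu^\al .
\]

By \eqref{leaf}, the radial projection from $\Sigma$ to $S$ moves points by
$O(r^{-1})$, moves normals by $O(r^{-2})$, and has Jacobian $1+O(r^{-2})$.
This shows that $\bchy(r)=\xi+O(r^{-1})$. It also shows that
$\int_SJ\,d\sigma_0=O(r^{-2})$, since $J$ and $\p_\nu J$ are $O(r^{-2})$ and
$\p_xJ$ is $O(r^{-3})$.

Now integrate \eqref{green} over $D$, with $f=r^2-|x-\xi|^2$ and
$k=\p_\al h$. Here $f_{,ij}-\delta_{ij}\Delta f=4\delta_{ij}$, while $f=0$
and $\nabla f=-2r\nu_0$ on $S$. Since
$\int_Dh_{ii,\al}\,dv_0=\int_Sh_{ii}\nu_0^\al\,d\sigma_0$, the result is
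\[
-2r\int_SJ\,d\sigma_0=\int_Df\,\p_\al Lh\,dv_0
=2\int_D(x-\xi)^\al Lh\,dv_0 .
\]
So the last integral is $O(r^{-1})$. The same holds over $B(r)$, as the two
balls differ by a set of volume $O(r^2)$ on which the integrand is
$O(r^{-3})$. By \eqref{mass} and \eqref{moment}, this says that
$\bccs(r)=\xi+O(r^{-1})$.
\end{proof}

Chan and Tam trace their criterion to computations in \cite{Corvino,CS}; see
also \cite{CW} and the introduction of \cite{CN}. Its proof needs no
calculation with Christoffel symbols or Ricci tensors. The classical parity
argument of \cite{RT,BO}, applied only to the nonlinear part of the scalar
curvature $R_g$, is enough.

\begin{thm}\label{t-criterion}
There is a constant vector $\mathbf e$ such that
\[
\int_{B(r)}xR_g\,dv_g=16\pi m\,\bccs(r)+\mathbf e+O(r^{-1}).
\]
In particular, each of $\bccs$ and $\bchy$ exists if and only if the left
side converges as $r\to\infty$.
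\end{thm}

\begin{proof}
The remainder $Q(g)=R_g\sqrt{\det g}-Lh$ has the form
$A_1(g)\p^2g+A_2(g)(\p g,\p g)$, with smooth coefficients and
$A_1(\delta)=0$. Since $h=O_2(|x|^{-1})$ and $p=O_2(|x|^{-2})$, it follows
that
\[
Q(g)=Q(U^4\delta)+O(|x|^{-5}).
\]
The function $Q(U^4\delta)$ is even, because $U$ is. So near infinity
$xQ(g)$ is odd up to $O(|x|^{-4})$, and its integral over $B(r)$ is a
constant plus $O(r^{-1})$. Now use \eqref{moment} and, for $\bchy$,
Proposition \ref{p-same}.
\end{proof}

The next statement is \cite[Theorem 2]{CT} when $\eta=0$. The extra radial
term costs nothing, and in \S2 it will make the scalar curvature positive.

\begin{thm}\label{t-dipole}
Let $\bb\in\R^3$, and let $\phi=O_4(1)$ and $\eta=O_4(r^{-2})$ be smooth
functions of $r=|x|$. Put
\[
u=1+\frac m{2r}+\eta(r)+\phi(r)\frac{\bb\cdot x}{r^3}.
\]
Then $u^4\delta$ is an AS metric outside a ball, and
\[
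\bccs(r)=\frac{2\bb}{3m}\big(3\phi(r)-r\phi'(r)\big)+O(r^{-1}).
\]
Thus, for $\bb\ne\mathbf0$, the center exists exactly when $3\phi-r\phi'$
has a limit $\lambda$, and it is then $2\lambda\bb/(3m)$.
\end{thm}

\begin{proof}
The metric is AS because $u-U=O_4(r^{-2})$. We have $h=\psi\delta$, where
$\psi=u^4-1$ is the sum of a radial function,
$4r^{-2}\phi\,\bb\cdot\nu_0$, and $O_1(r^{-3})$. On $\p B(r)$,
\[
W(x^\al,\psi\delta)\cdot\nu_0=2(\psi-r\p_r\psi)\nu_0^\al .
\]
The radial part integrates to zero, and
$\int_{\p B(r)}(\bb\cdot\nu_0)\nu_0\,d\sigma_0=\frac{4\pi}3r^2\bb$. So the
flux in \eqref{moment} is $\frac{32\pi}3(3\phi-r\phi')b^\al+O(r^{-1})$.
\end{proof}

\medskip
\S{\bf 2.} We turn to prescribed scalar curvature. In \cite{CT} the conformal
factor comes from an existence theorem of Ni \cite{Ni}. Liouville's theorem
identifies it, up to a constant, with a Newtonian potential, which is
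estimated on three separate regions. Its derivatives are then controlled by
an energy estimate, a mean value inequality and two uses of Schauder theory.

Here we construct the factor as a potential from the start, by the usual
Picard iteration. Its expansion is read off from scaling, and a single
gradient estimate controls all its derivatives. Let
\[
Nf(x)=\frac1{4\pi}\int_{\R^3}\frac{f(y)}{|x-y|}\,dy .
\]
The two facts we quote are the following.
\begin{enumerate}
\item[(A)] If $f$ is bounded, integrable and of class $C^k$, then $Nf$ is
bounded and of class $C^{k+1}$, and $-\Delta Nf=f$ when $k\ge1$. (Cut off
$f$, put $k$ derivatives on it, and use \cite[Lemmas 4.1 and 4.2]{GT}.)
\item[(B)] For smooth $\psi$, the maximum principle gives \cite[\S3.4]{GT}
\[
|\nabla\psi(x)|\le C\Big(d^{-1}\sup_{B_x(d)}|\psi|
+d\sup_{B_x(d)}|\Delta\psi|\Big).
\]
\end{enumerate}
In place of \cite[Lemma 1]{CT} we use the classical multipole expansion,
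with the dipole moment truncated at radius $|x|$.

\begin{lma}\label{l-multipole}
If $f$ is continuous on $\R^3$ and $|f(y)|\le C|y|^{-4}$, then, with $r=|x|$,
\[
4\pi Nf(x)=\frac1r\int_{\R^3}f\,dy+\frac x{r^3}\cdot\int_{B(r)}yf\,dy
+O(r^{-2}).
\]
\end{lma}

\begin{proof}
The error is at most $C$ times
\[
I(x)=\int_{\R^3}\left|\frac1{|x-y|}-\frac1{|x|}
-\frac{x\cdot y}{|x|^3}\mathbf 1_{\{|y|<|x|\}}\right|\frac{dy}{|y|^4}.
\]
For fixed $x\ne0$ this is finite: the integrand is $O(|y|^{-2})$ near $0$ by
Taylor's formula, $O(|x-y|^{-1})$ near $x$, and $O(|y|^{-4})$ at infinity.
As $I$ is rotation invariant and homogeneous of degree $-2$, it is a
constant multiple of $r^{-2}$.
\end{proof}

\begin{thm}\label{t-prescribed}
Suppose that $K\in C^\infty(\R^3)$ and that
\begin{enumerate}
\item[(i)] $K=O_3(|x|^{-4})$;
\item[(ii)] $\int_{B(r)}xK\,dv_0$ is bounded in $r$.
\end{enumerate}
Then for every sufficiently small $a>0$ there is a smooth $u>0$ on $\R^3$
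such that $u^4\delta$ has scalar curvature $aK$ and
\[
u=1+\frac m{2|x|}+O_4(|x|^{-2}),\qquad m=\frac a{16\pi}\int_{\R^3}Ku^5\,dv_0 .
\]
In particular, $u^4\delta$ is AS of mass $m$.
\end{thm}

\begin{proof}
Let $\Lambda=\sup N|K|$, and take $a>0$ with $a\Lambda\le\frac14$. On the
continuous functions $u:\R^3\to[\frac12,\frac32]$, with the uniform
distance, define
\[
Tu=1+\frac a8N(Ku^5).
\]
Since $u^5<8$ and $5u^4<26$, we have $|Tu-1|\le\frac14$, and $T$ has
Lipschitz constant at most $\frac{26}{32}$. So $T$ has a fixed point $u$. By
(A), $u$ is smooth, and the scalar curvature $-8u^{-5}\Delta u$ of
$u^4\delta$ equals $aK$.

Apply Lemma \ref{l-multipole} to $f=Ku^5$. By (i), the moment
$\int_{B(r)}yf\,dy$ is $O(\log r)$, so $u=1+O(r^{-1})$. Then $y(f-K)$ is
integrable, so by (ii) the moment is in fact bounded. The lemma now says
that $w=u-1-\frac m{2r}$ is $O(r^{-2})$.

Suppose that $w=O_k(r^{-2})$ for some $0\le k\le3$. Then $u=O_k(1)$, so
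$\Delta w=-\frac a8Ku^5=O_k(r^{-4})$. Applying (B) with $d=r/2$ to the
derivatives of $w$ of order $k$ gives $w=O_{k+1}(r^{-2})$. By induction,
$w=O_4(r^{-2})$.
\end{proof}

\begin{cor}\label{c-none}
Let $K\ge0$ be as in Theorem \ref{t-prescribed}, and suppose also that
\begin{enumerate}
\item[(iii)] $\int_{B(r)}xK\,dv_0$ has no limit as $r\to\infty$.
\end{enumerate}
Then $g=u^4\delta$ is an AS metric of positive mass and nonnegative scalar
curvature for which neither $\bccs$ nor $\bchy$ exists.
\end{cor}

\begin{proof}
By (iii), $K\not\equiv0$, so $m>0$. We have $R_g\,dv_g=aKu^6\,dv_0$, and
$xK(u^6-1)=O(|x|^{-4})$ is integrable. Hence $\int_{B(r)}xR_g\,dv_g$ has no
limit, and Theorem \ref{t-criterion} applies.
\end{proof}

Chan and Tam used this corollary to answer a question of Huang, who asked
whether an AS metric with $R_g\ge0$ can lack a center of mass. For that
purpose no equation has to be solved. The example below needs only Theorem
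\ref{t-dipole} and, for $\bchy$, Proposition \ref{p-same}.

\medskip
{\bf Example}: Let $m>0$, $0<|\bb|\le m/240$, $\rho=\sqrt{1+|x|^2}$, and
\[
u=1+\frac m{2(1+\rho)}+\frac{\sin(\log\rho)}{\rho^3}\,\bb\cdot x .
\]
The second term is at least $m/(4\rho)$ and the third is at most
$|\bb|\rho^{-2}$ in size. So $u>1$, and $g=u^4\delta$ is a smooth complete
metric on $\R^3$. For a function $F$ of $\rho$,
\begin{align*}
\Delta F&=(1-\rho^{-2})F''+(2\rho^{-1}+\rho^{-3})F',\\
\Delta(F\,\bb\cdot x)&=\big[(1-\rho^{-2})F''+(4\rho^{-1}+\rho^{-3})F'\big]
\,\bb\cdot x .
\end{align*}
The first formula gives
\[
\Delta\frac m{2(1+\rho)}\le\frac m{(1+\rho)^3}-\frac m{\rho(1+\rho)^2}
=-\frac m{\rho(1+\rho)^3}\le-\frac m{8\rho^4}.
\]
For $F=\rho^{-3}\sin(\log\rho)=\operatorname{Im}\rho^{-3+i}$ we have
$|F'|\le\sqrt{10}\,\rho^{-4}$ and $|F''|\le\sqrt{170}\,\rho^{-5}$. So the
second formula gives
\[
|\Delta(F\,\bb\cdot x)|<\frac{30|\bb|}{\rho^4}\le\frac m{8\rho^4}.
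\]
Thus $\Delta u<0$, that is, $R_g>0$ everywhere. Finally, $u$ is of the form
in Theorem \ref{t-dipole}, with $\eta=\frac m{2(1+\rho)}-\frac m{2r}$ and
$\phi=r^3F=\sin(\log r)+O_4(r^{-2})$. Hence $g$ is AS of mass $m$, and both
$\bccs(r)$ and $\bchy(r)$ equal
\[
\frac{2\bb}{3m}\big(3\sin(\log r)-\cos(\log r)\big)+O(r^{-1}),
\]
which has no limit.

\begin{remark}
The oscillating dipole is taken from \cite{CT}. Cederbaum and Nerz \cite{CN}
had earlier found AS metrics with oscillating centers, and Newtonian
analogues of them. The idea of dominating the oscillation by a radial term
also comes from \cite{CT}, where it is applied to $K$. Applying it to $u$
instead is what removes the differential equation.
\end{remark}

\end{document}
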